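# The sharp threshold for reconstructing random pictures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colour the $d$-dimensional grid of side $n$ uniformly at random with $q$ colours, where $d,q\ge2$. We show that reconstruction from the multiset of subcubes of side $k$ has a sharp threshold at $n^d/q^{k^d}=\lambda_q$. Here $\lambda_q$ is the positive number $\mu$ for which a Poisson variable of mean $\mu$ has entropy $\mu\log q$. Earlier results located the threshold for this ratio only up to a factor of about $q^{k^{d-1}}$.

## 1. Introduction

Fix integers $d,q\ge2$. A *picture* is a colouring $P:V\to[q]$ of the set of *pixels* $V=[0,n)^d\subset\mathbb Z^d$. Put $W=[0,k)^d$ and $\Lambda=[0,n-k]^d$. The *window* at *position* $x\in\Lambda$ is $x+W$, and the pattern $P_x\in[q]^W$ that it carries is its *card*. The *deck* $D$ records the number $D(w)$ of windows carrying each card $w$. A picture is *reconstructible* if no other picture has the same deck.

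Throughout, $P$ is uniformly random, "whp" means with probability tending to one, and
$$N=n^d,\qquad M=q^{k^d},\qquad \lambda=N/M .$$

**Previous results.** Mossel and Ross [9] posed the problem. Ding and Liu [5] showed that the threshold satisfies $k^d\sim\log_qN$. For $d=q=2$, Narayanan and Yap [10] proved two-point concentration. They obtain non-reconstructibility when $\lambda\to\infty$ and reconstructibility when $k2^k\lambda\to0$.

Demidovich, Panichkin and Zhukovskii [4] proved two-point concentration for all $d,q\ge2$. Whp, $P$ is not reconstructible if $k\le(\log_qN)^{1/d}-\varepsilon$, and it is reconstructible if $k\ge(\log_qN)^{1/d}+1/d+\varepsilon$. To our knowledge these are the best previous bounds; see also the recent account in [6]. They leave one value of $k$ undecided for a set of $n$ of positive logarithmic density.

**The new result.** Logarithms are natural. The entropy of a Poisson variable $\Pi$ of mean $\mu$ is
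$$\mathcal H(\mu)=\mu-\mu\log\mu+\mathbb E\log\Pi!\,.$$
We have $\mathcal H'(\mu)=\mathbb E\log(1+\Pi)-\log\mu$ and $\mathcal H''(\mu)\le\mathbb E\frac1{1+\Pi}-\frac1\mu<0$. Thus $\mathcal H(\mu)/\mu$ decreases strictly from $\infty$ to $0$, and there is a unique $\lambda_q>0$ with
$$\mathcal H(\lambda_q)=\lambda_q\log q .$$

**Theorem 1.** *Fix $d,q\ge2$ and $\varepsilon>0$, and let $n\to\infty$ with $1\le k=k(n)\le n$.*

1. *If $n^d\le(\lambda_q-\varepsilon)q^{k^d}$, then whp $P$ is reconstructible.*
2. *If $n^d\ge(\lambda_q+\varepsilon)q^{k^d}$, then whp $P$ is not reconstructible.*

Numerically, $\lambda_2\approx2.704$. For binary pictures in the plane, the theorem decides every case except $n=(\sqrt{\lambda_2}+o(1))2^{k^2/2}$. For all other $n$ the threshold is concentrated on one point.

Narayanan and Yap conjectured that the critical case is decided by whether their counting bound $\binom{|\Lambda|+M-1}{M-1}2^{-N}$ tends to zero. Theorem 1 shows that this predicts the right order of $\lambda$ but the wrong constant. When $\lambda\to3$, the bound is $(32/27+o(1))^M\to\infty$, yet whp $P$ is not reconstructible.

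We do not treat the case $\lambda\to\lambda_q$, and our proof does not give an efficient algorithm.

**Outline.** Part 2 is a short entropy argument. For part 1, let $P'$ be uniform among the pictures having the same deck as $P$. Section 3 shows that a large subcube has small entropy given the deck, even after a small class of cards is erased. This alone does not exclude a second, unrelated picture with the same deck. Section 4 uses the erased class to show that $P$ and $P'$ share almost all their local patches. Sections 5 and 6 deduce that $P'=P$.

Section 3 is inspired by the cavity scheme of [1] and by area theorems in coding theory [8], and it uses Radhakrishnan's random-order argument [11]. Markers are borrowed from symbolic dynamics [3]. The observation that a second solution may be taken to be typical appears in Martinsson's work on jigsaws [7].

## 2. Preliminaries and the proof of part 2

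Distances are in the sup norm. The letters $c,C$ denote positive constants depending only on $d,q,\varepsilon$, which may change from line to line. We use three facts.

**(F1)** If, in some ordering of the pixels, each of $j$ distinct pixels is required to have the colour of a specified earlier pixel, then this event has probability $q^{-j}$. In particular, a set $U$ and a different translate of $U$ carry the same pattern with probability $q^{-|U|}$.

**(F2)** Two windows whose positions are at distance $i\in[1,k]$ cover at least $k^d+ik^{d-1}$ pixels.

**(F3)** If $\lambda=O(1)$, then uniformly over distinct cards $w,w'$, the pair $(D(w),D(w'))$ is within total variation distance $o(1)$ of two independent Poisson variables of mean $\lambda$.

Fact (F3) follows from the Chen–Stein theorem [2, Theorem 2]. It says that indicators with a dependency graph are within total variation distance $O(b_1+b_2)$ of independent Poisson variables with the same means. Here $b_1$ is the sum of $\mathbb EI\,\mathbb EI'$ over equal or adjacent pairs, and $b_2$ is the sum of $\mathbb EII'$ over adjacent pairs. By (F2), both are at most $k^{O(1)}q^{-k^{d-1}}$ in our case.

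**Proof of part 2.** Each deck belongs to at most one reconstructible picture. So it suffices to find $o(q^N)$ decks that whp include $D$. Pass to a subsequence with $\lambda\to\mu\in(\lambda_q,\infty]$. If $\mu=\infty$, there are at most $\binom{N+M}M=e^{o(N)}$ decks in all.

Otherwise put $\phi(j)=-\log(e^{-\mu}\mu^j/j!)$. By (F3) and Chebyshev's inequality, the proportion of cards with $D(w)=j$ tends in probability to $e^{-\phi(j)}$. By (F1), $M^{-1}\sum_w\mathbb ED(w)^2\le\lambda+\lambda^2$. Since $\phi(j)=o(j^2)$, it follows that $M^{-1}\sum_w\phi(D(w))\to\mathcal H(\mu)$ in probability.

The weights $\exp(-\sum_w\phi(D(w)))$ sum to one over all nonnegative integer vectors $D$. Hence at most $e^{M(\mathcal H(\mu)+\eta)}$ vectors satisfy $\sum_w\phi(D(w))\le M(\mathcal H(\mu)+\eta)$. For small $\eta>0$ this is $o(q^N)$. ∎

**Setting for part 1.** From now on $\lambda\le\lambda_q-\varepsilon$. Ding and Liu [5, Theorem 1.1] proved reconstructibility whp when $k^d\ge(1+\eta)\log_qN$ for a fixed $\eta>0$. By passing to subsequences we may therefore assume
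$$N=M^{1-o(1)}.$$
Given $D$, let $P'$ be a conditionally independent copy of $P$. Both pictures are uniformly distributed, and the pair is exchangeable. The probability that $P$ is not reconstructible is at most $2\,\mathbb P(P'\ne P)$. So it suffices to show that $P'=P$ whp.

## 3. The entropy of a subcube

### 3.1 Markers and erased cards

Fix $\delta\in(0,1)$. Let $r$ be the least integer with $k^dq^{-2dr}\le\delta$, so that $r=\Theta(\log k)$. The *cross* is
$$\mathsf X=\{\pm ie_j:1\le i\le r,\ 1\le j\le d\}.$$
A *marker* is a pattern $\tau\in[q]^{\mathsf X}$. There are at most $Ck^d/\delta$ markers.

Fix a marker $\tau$. A pixel $z$ of a picture is a *centre* if $z+\mathsf X$ lies in the picture and carries $\tau$. A card $w$ is *erased* if some $z\in W$, called a *witness*, satisfies $w(z+u)=\tau(u)$ for all $u\in\mathsf X$ with $z+u\in W$. Every window containing a centre has an erased card. Let $\bar D$ be the restriction of $D$ to the unerased cards.

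**(M1)** A uniform card has a witness within distance $r$ of a boundary pixel of $W$ with probability $o(1)$.

Indeed, $O(k^{d-i}r^i)$ pixels are within $r$ of exactly $i\ge1$ faces. Each is a witness with probability at most $q^{-(2d-i)r}\le k^{-d+i/2}$.

**(M2)** Fix $T\ge1$. Given that $z$ is a centre of a uniform picture, the expected number of other centres within distance $Tk$ is at most $CT^d\delta+o(1)$.

Indeed, disjoint crosses are independent. Each of the $O(r^d)$ other crosses meeting $z+\mathsf X$ has at least $r$ pixels outside it.

Put $m=k^2$ and $L=m^d$.

**Proposition 2.** *For fixed $\delta$ and all large $n$, every marker $\tau$ and every cube $R\subset V$ of side $m$ satisfy*
$$H(P|_R\mid\bar D)\le C\delta^2L .$$

The erased cards have density $O(\delta)$. Section 4 relies on the bound being of smaller order than $\delta L$.

By strict concavity, $\mathcal H'(\lambda_q)<\log q$. So we can fix $\mu\in(\lambda_q-\varepsilon/2,\lambda_q)$ with $\mathcal H'(\mu)<\log q$. Let $\Pi$ be Poisson with mean $\mu$, and define
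$$\psi(j)=1+\frac{\log j!}{j}-\log j\in[0,1],\qquad \alpha=\mathbb E\log(1+\Pi),$$
$$h_0=\log(q\mu)-\alpha,\qquad g_0=\mathbb E\psi(1+\Pi).$$
Since $g_0=1+\mu^{-1}\mathbb E\log\Pi!-\alpha$, we have
$$h_0>0,\qquad g_0-h_0=\mathcal H(\mu)/\mu-\log q>0. \tag{1}$$

### 3.2 Systems of independent blocks

A *block* is a colouring of $[0,m)^d$. It has $L_0=(m-k+1)^d\sim L$ windows. A *layer* of a block is a level set of the first coordinate.

Put $b=\lfloor\sqrt k\rfloor$. A *slab* is a translate of $[0,b)\times[0,k)^{d-1}$. A window contains $\kappa=k-b+1$ slabs, and a block contains some number $J\le L$ of them. A block is *regular* if its slabs carry distinct patterns. By (F1), the set $\mathcal B$ of regular blocks has size $(1-o(1))q^L$.

For a set $\mathcal A$ of slab patterns, let $\mathcal B(\mathcal A)$ be the set of regular blocks whose slab patterns all lie in $\mathcal A$. For $a>0$, the *system* $(\mathcal A,a)$ consists of $K$ independent uniform elements $X_1,\dots,X_K$ of $\mathcal B(\mathcal A)$, where $K$ is Poisson with mean $a|\mathcal B(\mathcal A)|$. Let $n(w)$ be the total number of their windows carrying $w$. The observation $Y$ consists of $K$ and the counts $n(w)$ of the unerased cards. Set
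$$\Sigma(\mathcal A,a)=H(X_1,\dots,X_K\mid Y).$$
Write $\Sigma_j(\mathcal A)$ for this entropy conditional on $K=j$. Once $X_1$ is known its cards can be subtracted from $Y$, so
$$\Sigma_j(\mathcal A)-\Sigma_{j-1}(\mathcal A)=H(X_1\mid Y,\,K=j)\ge0. \tag{2}$$

Now let $\mathcal A$ contain each slab pattern independently with probability $p$, and put $\Phi(p,a)=\mathbb E\,\Sigma(\mathcal A,a)$. We follow the curve
$$p=e^{-s/\kappa},\qquad a=\frac{\mu M}{L_0q^L}\,p^{\kappa-J},\qquad 0\le s\le s_0:=2\log(1/\delta),$$
and write $\Phi(s)$ for the value on it. Along this curve the system shrinks, while each available card still appears about $\mu$ times on average. In particular,
$$\bar K:=\mathbb EK=ap^J|\mathcal B|\le\mu Me^{-s}/L_0. \tag{3}$$
All estimates below are uniform in $s\in[0,s_0]$ and in $\tau$.

Let $\nu$ be the conditional law of $X_1$ given $(\mathcal A,Y)$. A window of a block is *light* if the $\nu$-probability of its card, conditional on all layers preceding the window's last layer, is at most $1/k$. Otherwise the window is *heavy*.

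Define a law $\mathbb P^*$ as follows. Choose $B\in\mathcal B$ uniformly. Let $\mathcal A$ contain the slab patterns of $B$, and every other slab pattern independently with probability $p$. Sample the system $(\mathcal A,a)$, add $B$ to it, and compute $n(\cdot)$ and $Y$ from the result. Poisson size-biasing gives, for every nonnegative function $F$,
$$\mathbb E\sum_{i\le K}F(X_i,\mathcal A,Y)=\bar K\,\mathbb E^*F(B,\mathcal A,Y). \tag{4}$$
In particular, under $\mathbb P^*$ the conditional law of $B$ given $(\mathcal A,Y)$ is $\nu$. Put
$$h=H^*(B\mid\mathcal A,Y),\qquad g=\mathbb E^*\sum_x\psi(n(B_x)),$$
where the sum is over the light windows of $B$ with unerased cards.

### 3.3 A differential inequality

**Lemma 3.** *Let $(\omega_i)_{i\in I}$ be finitely many random cards. Suppose that for each unerased $w$, the number $n_w$ of indices with $\omega_i=w$ is deterministic. Let $p_i$ be distributions on cards with $p_i(\omega_i)>0$, and let $G_i$ be the set of unerased $w$ with $p_i(w)\le1/k$. Then*
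$$H((\omega_i)_{i\in I})\le\sum_i\mathbb E\left[\log\frac1{p_i(\omega_i)}-\mathbf 1_{\omega_i\in G_i}\Big(\psi(n_{\omega_i})-\frac2{\sqrt{k\,p_i(G_i)}}\Big)\right].$$

*Proof.* Give the indices independent uniform real times in $[0,1]$, and reveal the cards in decreasing order of time. When $i$ is reached, the number $r_w$ of unrevealed copies of each unerased $w$ is known. Predict $\omega_i$ with the weights $p_i(w)$ outside $G_i$, and with the weights
$$\frac{p_i(w)\,r_w/n_w}{S}\quad(w\in G_i),\qquad\text{where}\quad S=\frac1{p_i(G_i)}\sum_{w\in G_i}p_i(w)\frac{r_w}{n_w}.$$
Read $0/0$ as $0$. The weights sum to at most one. So the entropy is at most the expected sum of the negative logarithms of the weights given to the true cards.

Condition on all the cards, and suppose $\omega_i=w\in G_i$. Then $r_w$ is uniform on $\{1,\dots,n_w\}$, so $\mathbb E\log(r_w/n_w)=\psi(n_w)-1$. Given also that $i$ has time $y$, we have $\mathbb ES\le y+u$, where $u=1/(kp_i(G_i))$. By Jensen's inequality and $\log(1+x)\le\sqrt x$,
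$$\mathbb E\log S\le\int_0^1\log(y+u)\,dy\le-1+2\sqrt u .$$
The lemma follows. ∎

**Lemma 4.** $-\Phi'(s)\le\bar K\,(h-g+o(L))$.

*Proof.* The function $\Phi(p,a)$ is polynomial in $p$ and smooth in $a$. Differentiating the Poisson weights and using (2) and (4) gives
$$a\,\partial_a\Phi=\mathbb E[K\,H(\nu)]=\bar Kh. \tag{5}$$
Differentiating the product measure gives
$$p\,\partial_p\Phi=\mathbb E\sum_{f\in\mathcal A}\big(\Sigma(\mathcal A,a)-\Sigma(\mathcal A\setminus\{f\},a)\big).$$
Let $Z^f_i=X_i$ if $X_i$ contains the slab pattern $f$, and $Z_i^f=\bot$ otherwise. Put $Z^f=(Z_i^f)_{i\le K}$. The blocks not containing $f$ form the system $(\mathcal A\setminus\{f\},a)$. By the chain rule, the summand above is therefore $H(Z^f\mid Y)$.

Fix $\mathcal A$ and $Y$, and work with the conditional law. Let $\pi_f$ be the probability that $X_1$ contains $f$. Every block contains exactly $J$ slab patterns, so $\sum_f\pi_f=J$ and
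$$\sum_fH(Z_i^f)=J\,H(\nu)+\sum_f(1-\pi_f)\log\frac1{1-\pi_f}\le J(H(\nu)+1). \tag{6}$$

We now improve the bound $H(Z^f)\le\sum_iH(Z^f_i)$. Reveal $Z^f$ in stages.

- First reveal, for every $i$, whether and where $X_i$ contains $f$. If it does, reveal all its layers up to the last layer of that slab.
- In round $j=1,\dots,\kappa-1$, consider in each such block the window whose last slab is the occurrence of $f$ translated by $je_1$, provided this window lies in the block. Reveal the cards of all these windows. Then finish revealing the next layer of each such block, if there is one.
- Finally reveal the remainder of these blocks.

Suppose each item were predicted by its conditional law given the earlier items of the same $Z_i^f$. The total expected cost would then be $\sum_iH(Z^f_i)$.

The windows of round $j$ are all the windows of the system that have $f$ in that particular place. Their unerased card counts are therefore determined by $Y$. So we may apply Lemma 3 to the cards of round $j$, conditionally on everything revealed earlier. We take $p_i$ to be the $\nu$-law of the card given the preceding layers of its block. Then $\omega_i\in G_i$ means exactly that the window is light and its card is unerased.

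As $f$ and $j$ vary, every window of every block is used $\kappa-1$ times. The error term in Lemma 3 has mean $\mathbb E\,2\sqrt{p_i(G_i)/k}\le2/\sqrt k$ per use. With (4) and (6), this gives
$$p\,\partial_p\Phi\le\bar K\big(J(h+1)-(\kappa-1)(g-2L/\sqrt k)\big).$$
Finally, $-\kappa\Phi'(s)=p\,\partial_p\Phi-(J-\kappa)a\,\partial_a\Phi$. By (5) the terms $Jh$ cancel. The lemma follows because $J\le L$ and $0\le g\le L$. ∎

### 3.4 Local card counts

A *line* of a block is a full row of pixels in direction $e_2$. The *edge* of the window $x+W$ is
$$x+\{k-1\}\times[0,k)\times\{k-1\}^{d-2}.$$
A *run* is a sequence $z_1,\dots,z_\ell$ of consecutive pixels of a line, in increasing or decreasing order. Its $i$th window is the one whose edge consists of $z_i$ and the $k-1$ pixels behind $z_i$. We consider only runs whose windows lie in the block.

For $1\le i\le\ell$ and $\gamma\in[q]^i$, let $w_\gamma$ be the card of the $i$th window of $B$ after $z_1,\dots,z_i$ are recoloured by $\gamma$. Call $\gamma$ *true* if this changes nothing.

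**Lemma 5.** *Fix $\ell$. Under $\mathbb P^*$, uniformly over runs, the variables $n(w_\gamma)-\mathbf 1_{\gamma\text{ true}}$ converge jointly to independent Poisson variables of mean $\mu$.*

*Proof.* By (F1), whp no two distinct windows of $B$ agree in all but $2\ell$ pixels. Then the $w_\gamma$ are distinct, and $B$ contributes exactly $\mathbf 1_{\gamma\text{ true}}$ to $n(w_\gamma)$.

Let $F$ consist of the slab patterns of $B$ and of all the $w_\gamma$. Only the last slab of each $w_\gamma$ can be absent from $B$, and $p\to1$. So whp $F\subset\mathcal A$. Condition on $B$ and on this event.

Fix $\gamma$. Form a random block $B'$ by planting $w_\gamma$ in a uniformly chosen window and colouring the other pixels uniformly. For a set $F'$ of at most $3J$ slab patterns, let $\rho(B',F')$ count the slabs that are not contained in the planted window and carry a pattern in $F'$. We claim that, uniformly,
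$$\mathbb E\,p^{-2\rho(B',F')}=1+o(1). \tag{7}$$

To prove this, we split the slabs not contained in the planted window into $O(b)$ ordered classes. Each slab will have at least $b$ pixels outside both the window and the earlier slabs of its class. Write slab positions relative to the window as $(y_1,y')$, with $y'\in\mathbb Z^{d-1}$.

- The slabs with $y'=0$ form two classes, one on each side, ordered outwards.
- Classify the others by $y_1\bmod b$ and by the signs of the coordinates of $y'$. Reflect so that $y'\ge0$, and order the class lexicographically. The $b$ pixels of the slab with transverse coordinates $y'+(k-1,\dots,k-1)$ are then new.

Given the earlier slabs of its class, each slab carries a pattern in $F'$ with probability at most $3Jq^{-b}$. Since $p^{-O(b)}\le2$, Hölder's inequality over the classes bounds the left side of (7) by $(1+3Jq^{-b})^J=1+o(1)$.

Given $\mathcal A$, the expected number of occurrences of $w_\gamma$ outside $B$ is
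$$\mu_\gamma=\mu\,p^{\kappa-J}\,\mathbb P(B'\in\mathcal B(\mathcal A)\mid\mathcal A).$$
A regular $B'$ lies in $\mathcal B(\mathcal A)$ with probability $p^{J-\kappa-\rho(B',F)}$. Let $B''$ be an independent copy of $B'$, and let $F'$ be $F$ together with the slab patterns of $B'$. By (7),
$$\mathbb E\mu_\gamma\ge\mu\,\mathbb P(B'\text{ is regular}),\qquad \mathbb E\mu_\gamma^2\le\mu^2\,\mathbb E\,p^{-\rho(B',F)-\rho(B'',F')}=\mu^2+o(1).$$
Averaged over $B$, the card $w_\gamma$ has bounded density with respect to the uniform law, so $B'$ is regular whp. Hence $\mu_\gamma\to\mu$ in probability.

By (F2), another window of $B'$ carries one of the cards $w_{\gamma'}$ with probability $O(Lq^{-k^{d-1}})$. By (7) and Cauchy–Schwarz, the blocks containing two or more occurrences of these cards thus have expected total intensity $o(1)$. Given $\mathcal A$, the blocks with exactly one occurrence contribute independent Poisson counts. ∎

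### 3.5 Describing a block

**Lemma 6.** *For large $n$, $h\le g+C\delta^2L$.*

*Proof.* Put $\eta=\delta^2$. Using (1), fix an integer $T\ge(\log q)/(g_0-h_0)$. For a run, let $n_i$ be the count of the true card of its $i$th window. Call the run *nice* if no $w_\gamma$ is erased and
$$\sum_i\log n_i\ge(\alpha-\eta)\ell,\qquad \sum_i\psi(n_i)\ge(g_0-\eta)\ell,$$
$$\sum_{\gamma\in[q]^\ell}\prod_{i=1}^{\ell}n(w_{\gamma_1\dots\gamma_i})\le(q\mu)^\ell e^{\eta\ell}.$$

Under the limit law of Lemma 5, these inequalities hold with probability tending to one as $\ell\to\infty$. The first two follow from the law of large numbers. For the third, split the sum according to the length of the longest true prefix of $\gamma$. Its expectation given $(n_i)$ is at most $\sum_{j=0}^\ell n_1\cdots n_j(q\mu)^{\ell-j}$. This is $(q\mu)^\ell e^{o(\ell)}$ almost surely, because $\alpha<\log(q\mu)$. Now apply Markov's inequality.

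The recoloured pixels lie on the boundaries of the windows. So if the windows contain no centre of $B$, any witness for a card $w_\gamma$ is of the kind considered in (M1). We can therefore fix $\ell\ge1/\eta$ such that, for large $n$ and every run,
$$\mathbb P^*(\text{its windows contain no centre, but it is not nice})\le\eta. \tag{8}$$

Suppose a decoder knows $Y$, knows that a run is nice, and knows all pixels of its windows outside the run. By the first and third inequalities, the decoder can list at most $e^{(h_0+2\eta)\ell}$ candidates for the colours of the run.

We describe $B$ to a decoder who knows $(\mathcal A,Y)$. Each item sent is an index in a list known to the decoder, and costs the logarithm of the size of that list. The expected total cost bounds $h$. Lines are sent in lexicographic order of their fixed coordinates, the first coordinate being the most significant. Lines containing no edge have $o(L)$ pixels in total and are sent verbatim. Every other line is sent in three steps.

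1. Send its first and last $k$ pixels verbatim. The union of the edges of heavy windows in this line is the union of at most $2m/k$ of them. Send the positions and colours of these edges. Given the preceding layers, a heavy window has fewer than $k$ possible cards, so each edge costs $O(\log k)$.

2. Divide each remaining interval alternately into *pieces* of length $Tk$ and *spacers* of length $k$. Begin with a piece, and truncate the last part if necessary. Send the spacers verbatim. Each piece is now flanked on both sides by $k$ known pixels, and every window whose edge meets it is light.

3. Call a piece *crowded* if the windows whose edges meet it contain at least two centres in total. Send crowded pieces verbatim. For any other piece, let $y$ be the second coordinate of the centre, with $y=\infty$ if there is none. Send the pixels before $y$ in increasing order and those after $y$ in decreasing order. Use runs occupying intervals $[i\ell,(i+1)\ell)$, and send the $O(\ell)$ leftover pixels verbatim. For each run, send one bit saying whether it is nice. Use the short list if it is, and send the run verbatim otherwise.

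The windows of the runs used in step 3 are light and contain no centre. They are also distinct. Indeed, no edge meets two pieces, and within a piece the two directions use windows on opposite sides of $y$. When a run is sent, all other pixels of its windows are known.

Step 1, the leftover pixels and the bookkeeping for pieces cost $O((m/k)\log k)$ per line, hence $o(L)$ in all. The bits for runs cost at most $\eta L$.

Let $L_1$ be the number of pixels sent in nice runs. Let $L_2$ be the number sent in other runs or in crowded pieces. By (8) and (M2), $\mathbb E^*L_2\le C\delta^2L$. The spacers contain at most $(L_1+L_2)/T+o(L)$ pixels. Hence
$$h\le\Big(h_0+2\eta+\frac{\log q}T\Big)\mathbb E^*L_1+C\delta^2L\le(g_0+2\eta)\,\mathbb E^*L_1+C\delta^2L .$$
The second inequality defining a nice run gives $g\ge(g_0-\eta)\mathbb E^*L_1$. The lemma follows. ∎

### 3.6 Proof of Proposition 2

By (3), $\Phi(s_0)\le\bar KL\log q\le C\delta^2M$. Integrating Lemma 4 and using Lemma 6 gives $\Phi(0)\le C\delta^2M$.

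At $s=0$ every slab pattern is allowed, and $K$ is Poisson with mean $(\mu+o(1))M/L$. By (2), $\Sigma_j$ is nondecreasing in $j$. Therefore
$$\Sigma_j\le C\delta^2M\qquad\text{for all }j\le(\mu-\varepsilon/4)M/L. \tag{9}$$

Write $\bar D_B$ for the unerased deck of a block $B$. Let $O$ be the unerased deck of the windows of $P$ disjoint from $R$; it is independent of $P|_R$. The windows crossing the boundary of $R$ cover $o(L)$ pixels, so their deck has entropy $o(L)$. Thus
$$H(P|_R\mid\bar D)\le H(B_1\mid O+\bar D_{B_1})+o(L),$$
where $B_1,B_2,\dots$ are uniform blocks independent of each other and of $P$. Put $K_1=\lfloor\varepsilon M/(4L)\rfloor$. Apply the chain rule and condition each term on all the other blocks. This gives
$$K_1\,H(B_1\mid O+\bar D_{B_1})\le H\Big(B_1,\dots,B_{K_1}\ \Big|\ O+\sum_{i\le K_1}\bar D_{B_i}\Big). \tag{10}$$

Tile all but $o(N)$ pixels of $V\setminus R$ by disjoint cubes of side $m$. The part of $O$ coming from windows not inside a tile depends on $o(N)$ pixels, so revealing it costs entropy $o(M)$. Revealing which tiles and which $B_i$ are irregular, together with their contents, also costs $o(M)$.

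What remains is the unerased deck of at most $N/L+K_1\le(\mu-\varepsilon/4)M/L$ independent uniform regular blocks. By (9), the right side of (10) is at most $C\delta^2M$. Dividing by $K_1$ proves the proposition. ∎

## 4. The two pictures share most patches

Put $t=\lfloor\beta k\rfloor$, where $\beta=\beta(d,q)>0$ is sufficiently small. The *patch* with *base* $x$ is the cube $x+[0,k+t-1)^d\subset V$. Its *core* is $x+[t,k)^d$, which lies in all its windows. A patch pattern $A$ has $t^d$ cards $A_u$, indexed by $u\in[0,t)^d$. Define
$$S_y(A)=\{u\in[0,t)^d:\ y+u\in\Lambda,\ P'_{y+u}=A_u\}.$$
The *width* of a nonempty set $S$ is $\operatorname{wd}(S)=\sum_i(\max_{u\in S}u_i-\min_{u\in S}u_i)$, and $\operatorname{wd}(\varnothing)=0$. Call $A$ *exceptional* if either of the following holds:

- (a) $S_y(A)$ and $S_{y'}(A)$ are both nonempty for some $y,y'$ with $0<|y-y'|\le3m$;
- (b) $\sum_y\operatorname{wd}(S_y(A))>1.1\,dt$.

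**Lemma 7.** *Whp at most $N^{1-c}$ patches of $P$ have exceptional patterns.*

*Proof.* We first bound the expected number of exceptional patterns, using only the randomness of $P'$. In case (a), the core pattern of $A$ occurs twice in $P'$ within distance $3m$. By (F1), the expected number of such $A$ is at most
$$Nk^{O(1)}q^{-(k-t)^d}\,q^{(k+t)^d-(k-t)^d}\le M^{O(\beta)}.$$

Put $\theta=(k-t)^{d-1}$. For nonempty $S\subset[0,t)^d$, the set $S+W$ has at least $k^d+\theta\operatorname{wd}(S)$ pixels. To see this, fix $u\in S$. For each $i$, count the pixels of $S+W$ outside $u+W$ whose coordinates other than the $i$th lie in $[t,k)$. These sets are disjoint and have total size $\theta\operatorname{wd}(S)$.

Fix $A$, and suppose (b) holds but (a) fails. Each $S_y$ of positive width has a subset of at most $2d$ points with the same width. The windows of $P'$ belonging to different $y$ are disjoint. Summing over the number $j$ of these sets, their locations and their subsets, we bound the probability by
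$$q^{-0.99\cdot1.1\,dt\theta}\sum_{j\ge1}\big(k^{O(1)}\lambda q^{-0.01\theta}\big)^j\le q^{-1.08\,dt\theta}.$$
There are at most $Mq^{dt(k+t)^{d-1}}$ patterns $A$. For small $\beta$, the expected number of exceptional patterns is therefore at most $M^{1-c}$.

The probability that some card occurs in $k^d$ disjoint windows of $P$ is at most $M(e\lambda/k^d)^{k^d}=o(1)$. So whp each patch pattern occurs at most $k^{O(1)}$ times in $P$. Markov's inequality completes the proof. ∎

A non-exceptional patch of $P$ with base $x$ is *firm* if $|S_y|>\frac23t^d$ for some $y$. Its *shift* is then $y-x$. The other non-exceptional patches are *loose*. The AM–GM inequality gives $\operatorname{wd}(S)\ge d(|S|^{1/d}-1)$, which has two consequences.

**(P1)** In a loose patch, the sets $S_y$ with $|S_y|\ge2$ have total size at most $\frac{11}{12}t^d$.

Indeed, $j^{1/d}-1\ge1.2\,j/t^{d-1}$ for $2\le j\le\frac23t^d$ and large $t$. By concavity it suffices to check the two endpoints. Now use the failure of (b).

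**(P2)** A firm patch has a unique shift $v$, and $P(z)=P'(z+v)$ on its core. Two firm patches whose bases differ in just one coordinate, by at most $t/100$, have the same shift.

Indeed, two sets $S_y$ of size at least $0.65\,t^d$ in one patch would force (b).

**Proposition 8.** *The expected number of loose patches is $o(N)$.*

*Proof.* Fix a small $\delta$ and put $\Gamma=\delta^{-1/2}$. We show that loose patches would let a sparse sample of $P'$ reveal more about the colours of centres than Proposition 2 allows.

*Card counts.* The *pivot* of the patch with base $x$ is $z=x+(k-1,\dots,k-1)$. It lies in all windows of the patch. Let $A$ be the pattern of the patch in $P$, and let $A^\gamma$ be $A$ with the pivot recoloured $\gamma\in[q]$. Uniformly in $x$, in probability,
$$\sum_y|S_y(A^\gamma)|=\sum_uD(A^\gamma_u)=\big(\lambda+\mathbf 1_{\gamma=P(z)}+o(1)\big)t^d. \tag{11}$$
Indeed, by (F1), whp no two distinct windows meeting the patch agree in all but two pixels. Then the cards $A_u^\gamma$ are distinct, and the windows meeting the patch contribute $t^d\mathbf 1_{\gamma=P(z)}$. Given $A$ with these cards distinct, the other windows contribute a sum with mean $(\lambda+o(1))t^d$. By (F2) its variance is $O(t^d)$.

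*Guessing the pivot.* Choose $(1+o(1))N/L$ cubes of side $m$ in $V$ so that every window lies in one of them, and assign each window to such a cube. Select each cube independently with probability $\Gamma/t^d$. Let $\mathcal S$ record the selected cubes and their patterns in $P'$.

For a given patch, the *score* of $\gamma$ is the number of selected cubes having an assigned window whose card in $P'$ is one of the $A^\gamma_u$. Guess that the pivot has the least colour whose score exceeds $\Gamma(\lambda+1/20)$. Make no guess if there is no such colour.

By (11), whp at most $(\lambda+o(1))t^d$ cubes can contribute to the score of a wrong colour. If (11) holds and the patch is loose, (P1) gives at least $(\lambda+\frac1{12}-o(1))t^d$ singleton sets $S_y(A)$. Their windows lie in different cubes, since (a) fails. Chebyshev's inequality for the selection now gives
$$\mathbb P(\text{wrong guess})+\mathbb P(\text{loose, and no correct guess})\le C/\Gamma+o(1). \tag{12}$$

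*Hiding the centres.* Call a marker *admissible* if no colouring of $\mathbb Z^d$ has two centres differing by an element of $\mathsf X$. An inadmissible marker agrees with one of $2dr$ translates of itself in at least $r-1$ specified pixels. By (F1), a proportion $1-o(1)$ of markers is admissible.

Fix an admissible $\tau$. Recolouring a centre leaves it a centre. By admissibility it lies on the cross of no other centre, before or after the change, so the set of centres is unchanged. Let $\bar P$ be $P$ with its centres blanked, and let $\xi$ list their colours. Given $\bar P$, these colours are independent and uniform. Moreover $\bar P$ determines $\bar D$, since all windows containing centres have erased cards. Apply Proposition 2 to $P'$, and recall that the selection is independent of the pictures. We obtain
$$I(\xi;\mathcal S\mid\bar P)\le\frac{\Gamma}{t^d}\sum_RH(P'|_R\mid\bar D)\le\frac{C\Gamma\delta^2N}{k^d}, \tag{13}$$
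where $R$ runs over all the chosen cubes.

Call a patch *$\tau$-clean* if its pivot is the only $\tau$-centre in it. The pair $(\bar P,\mathcal S)$ determines these patches and their guesses. When such a patch has a guess, predict its pivot by giving weight $3/(2q)$ to the guess and $1/(2q)$ to each other colour. These weights sum to at most one. Predict all other centres uniformly. This shows that
$$I(\xi;\mathcal S\mid\bar P)\ge\log(3/2)\,\mathbb E\#\{\text{correct guesses}\}-\log2\;\mathbb E\#\{\text{wrong guesses}\}, \tag{14}$$
where only $\tau$-clean patches are counted.

The cross at a pivot carries exactly one marker. By (M2), a given patch is clean for an admissible marker with probability at least $1-C\delta-o(1)$. Sum (13) and (14) over the at most $Ck^d/\delta$ admissible markers, and use (12). The expected proportion of loose patches is at most
$$C(\Gamma\delta+1/\Gamma+\delta)+o(1)\le C\sqrt\delta+o(1).$$
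Since $\delta$ was arbitrary, the proposition follows. ∎

## 5. At most $N^{1-c}$ positions are bad

By (F1), the following holds whp.

**(U)** In each of $P$ and $P'$, no pattern on a box with sides at most $10k$ and at least $3k^d$ pixels occurs twice.

A position $x$ of $P$ is *good* if $x+[-k,2k)^d$ lies in $V$ and its pattern occurs in $P'$. Otherwise $x$ and its window are *bad*. Good and bad positions of $P'$ are defined symmetrically.

By (U), the occurrence in $P'$ is at a unique shift $v(x)$, and adjacent good positions have the same shift. The map $x\mapsto x+v(x)$ is a bijection between the good positions of the two pictures. As the decks agree, it extends to a bijection
$$\sigma:\Lambda\to\Lambda,\qquad P'_{\sigma(x)}=P_x,$$
which maps bad positions to bad positions.

Partition $\Lambda$ into *cells* using a grid of mesh $k$. A cell is *bad* if it contains a bad position.

**Lemma 9.** *Whp each picture has $o(N/k^d)$ bad cells.*

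*Proof.* By Lemma 7 and Proposition 8, whp only $o(N)$ patches are not firm. So some coset of $\lfloor t/100\rfloor\mathbb Z^d$ contains only $o(N/k^d)$ of their bases. Suppose that $x$ is at distance at least $5k$ from the boundary, and that all patches of this coset based within $3k$ of $x$ are firm. By (P2) they have a common shift. Their cores cover $x+[-k,2k)^d$, so $x$ is good. ∎

Call a pixel $z$, at distance at least $k$ from the boundary, *soft* if $P'$ can be recoloured within distance $2t$ of $z$ so that the colour of $z$ changes and all $k^d$ windows containing $z$ then carry cards that occur in the original $P'$.

**Lemma 10.** *Whp there are at most $N^{1-c}$ soft pixels.*

*Proof.* We first show that any $k^d$ prescribed distinct cards, called *targets*, all occur in a uniform picture with probability at most $M^{-c_0}$. Here $c_0>0$ does not depend on $\beta$.

By (F3), each target occurs with probability at most $1-e^{-\lambda_q}/2$. Reimer's inequality [12] says that, in a finite product space, the probability that several events are certified by disjoint sets of coordinates is at most the product of their probabilities. Take a small constant $\eta>0$ and sum over subsets of the targets. The probability that at least $(1-\eta)k^d$ targets occur in pairwise disjoint windows is then at most $e^{-ck^d}$.

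If all targets occur and this event fails, then more than $\eta k^d$ occurrences of targets overlap another such occurrence. Let $Z$ count these overlapping occurrences with position in a given cell. If $Z\ge1$, there are two occurrences within distance $k$ of the cell whose mutual distance $i\in[1,k]$ satisfies $Z\le(i+1)^d\le2^dik^{d-1}$. With $\zeta=2^{-d-1}\log q$, fact (F2) gives
$$\mathbb Ee^{\zeta Z}\le1+k^{O(1)}M^{-1}\sum_{i\ge1}q^{-ik^{d-1}/2}=1+o(1/M).$$
The cells split into $5^d$ classes, within each of which the variables $Z$ are independent. Markov's inequality in each class bounds $\mathbb P(\sum Z>\eta k^d)$ by $e^{-ck^d}$. This proves the claim.

Now fix $z$. Let $\Delta$ and $\Omega$ be the cubes of radii $2t$ and $k$ around it. By (F1), with probability at least $1-M^{-1/2}$, no two distinct windows of $P'$ meeting $\Omega$ agree at all places where neither lies in $\Delta$. In that case, each recolouring of $\Delta$ that changes $z$ produces $k^d$ distinct cards, none of which occurs in a window of $P'$ meeting $\Omega$. The other windows are independent of $P'|_\Omega$. Hence
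$$\mathbb P(z\text{ is soft})\le M^{-1/2}+q^{(4t+1)^d}M^{-c_0}.$$
For small $\beta$ this is at most $M^{-c}$. Apply Markov's inequality. ∎

A *$j$-dictionary* is the set of cards appearing in some collection of at most $240j/t^d$ patterns on $[0,2k)^d$. It has at most $Cj$ cards, and there are at most $e^{Cj}$ such dictionaries. A dictionary *serves* a cell if two disjoint windows of $P$, with positions within $21k$ of the cell, have their cards in the dictionary.

**Lemma 11.** *There is $\eta_0>0$ such that whp, for all $\sqrt N\le j\le\eta_0N/k^d$, every $j$-dictionary serves fewer than $j/8$ cells.*

*Proof.* A fixed dictionary serves a given cell with probability at most $C(k^dj/M)^2$. So the expected number of cells it serves is at most $C\eta_0j$. Split the cells into a bounded number of classes within which these events are independent. The binomial tail bound shows that $j/8$ cells are served with probability at most $C(C\eta_0)^{cj}$. For small $\eta_0$, we may sum over all dictionaries and all $j$. ∎

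**Proposition 12.** *Whp there are at most $N^{1-c}$ bad positions.*

*Proof.* Assume all the preceding high-probability events, for both orders of the pictures. Let $j$ be the larger of their numbers of bad cells. By symmetry, assume it is attained by $P$. We may assume $j\ge\sqrt N$, and Lemma 9 gives $j\le\eta_0N/k^d$.

Call a bad cell of $P$ *double* if two disjoint loose patches are based within $20k$ of it. We claim that at most $j/4$ cells are double.

Every window of a loose patch is bad, since otherwise the whole patch would occur in $P'$. By (P1), at least $t^d/12$ of its indices $u$ lie in no $S_y$ of size at least two. Since (a) fails, $\sigma$ sends the corresponding positions to distinct bad cells of $P'$.

Select each bad cell of $P'$ independently with probability $24/t^d$. With probability at least $0.9$, the cards of the selected cells lie in a $j$-dictionary. They serve each double cell with probability at least $1-2e^{-2}>0.7$. So with probability at least $0.4$ they serve at least half of the double cells. Both events hold for some selection, and Lemma 11 proves the claim.

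At most $CN^{1-c}$ cells lie within $25k$ of the boundary or of an exceptional patch. Consider any other bad cell that is not double, and a bad position $x$ in it. Among the patches based within $20k$ of $x$, any two loose ones intersect. Their bases therefore lie in a cube $Q$ of side $k+t$. As in Lemma 9, some loose patch is based within $3k$ of $x$, so $Q$ lies within $5k$ of $x$.

The bases outside $Q$ and within $20k$ of $x$ form a connected set, because $d\ge2$. Their patches are firm, with a common shift $v$. By (P2), every pixel $z$ within $15k$ of $x$ satisfies $P(z)=P'(z+v)$, unless $z-[t,k)^d\subset Q$. The possible exceptions form a cube of side $2t+1$ within $6k$ of $x$.

Since $x$ is bad, some pixel $z$ of that cube has $P(z)\ne P'(z+v)$. All cards of $P$ occur in $P'$, so $z+v$ is soft. Moreover $P(\cdot)$ and $P'(\cdot+v)$ agree on $z+[k,3k)^d$, so by (U) the pixel $z+v$ determines $z$. Thus each soft pixel arises from a bounded number of cells.

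Lemma 10 now gives $\frac34j\le CN^{1-c}$. Each cell has at most $k^d=N^{o(1)}$ positions, so the proposition follows. ∎

## 6. Exact reconstruction

Assume (U) and the conclusion of Proposition 12. A *small cube* is a cube of pixels of side $k-1$. A *twin* of a small cube is a different small cube that has the same pattern in $P$ and lies in a bad window of $P$.

Let $e$ be a signed coordinate vector. We use the following observation.

**(T)** If $y,\ y+e,\ \sigma(y)+e\in\Lambda$ and $\sigma(y+e)\ne\sigma(y)+e$, then the small cubes in $(y+W)\cap(y+e+W)$ have twins.

To see this, put $y^*=\sigma^{-1}(\sigma(y)+e)\ne y+e$. The overlap in (T) has the same pattern as $(y^*-e+W)\cap(y^*+W)$. If $y^*$ is good, then $y^*-e$ lies in $\Lambda$ and is bad, since otherwise $\sigma(y^*-e)=\sigma(y)$. So one of these two windows is bad.

The *depth* of a position is its distance from the boundary of $\Lambda$. Put $C_0=100(2^d+1)$, and call a position *deep* if its depth is at least $C_0k$.

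**Lemma 13.** *Within distance $C_0k$ of any deep bad position, there are $2^d$ disjoint small cubes that have twins.*

*Proof.* We first show that a bad position $x$ of depth at least $20k$ has one such cube within distance $20k$. Suppose not, and let $\Omega$ be the set of positions within $15k$ of $x$. By (T), if $y_0\in\Omega$ and $v=\sigma(y_0)-y_0$, then $\sigma(y)=y+v$ throughout the box $\Omega\cap(\Lambda-v)$.

Take $y_0=x$. As $x$ is bad, $\Lambda-v$ omits a position within $k$ of $x$. So we can choose $y$ within $5k$ of $x$, and perpendicular signed coordinate vectors $e,e'$, with
$$y+ie'\in\Lambda-v\quad(|i|\le5k),\qquad y+e\notin\Lambda-v .$$
Then $v'=\sigma(y+e)-y-e$ differs from $v$. After possibly reversing $e'$, we have $y+e+ie'\in\Lambda-v'$ for $0\le i\le5k$. The overlaps of the windows at $y+ie'$ and $y+e+ie'$, for $0\le i\le5k$, form a box of $6(k-1)k^{d-1}$ pixels. Its pattern occurs in $P'$ at both shifts $v$ and $v'$, contradicting (U).

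Now let $x$ be deep and bad. Consider the shells
$$\{y:\ 100ik\le|y-x|\le100ik+10k\},\qquad 1\le i\le2^d.$$
If each contains a bad position, the first part gives the required disjoint cubes. Otherwise some shell is entirely good. It is connected, so it has a common shift $v$. Let $\Delta$ be the set of pixels enclosed by this shell for which $P(z)\ne P'(z+v)$. It is nonempty because $x$ is bad.

For each sign vector $\chi\in\{\pm1\}^d$, let $z^\chi\in\Delta$ maximise $(\chi_1z_1,\dots,\chi_dz_d)$ lexicographically. Put
$$U^\chi=z^\chi+\prod_i\chi_i[1,k).$$
These small cubes are disjoint: two of them are separated in the first coordinate in which their sign vectors differ.

The window $y+W=z^\chi+\prod_i\chi_i[0,k)$ meets $\Delta$ only in $z^\chi$. Put $y^*=\sigma^{-1}(y+v)$. Then $P_{y^*}$ and $P_y$ differ exactly at that corner, so $y^*\ne y$. If $y^*$ were good, the pattern on $z^\chi+\prod_i\chi_i[1,2k)$ would occur twice in $P$, contradicting (U). So $y^*$ is bad, and $U^\chi$ has a twin. ∎

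**Lemma 14.** *Whp every deep position is good.*

*Proof.* Suppose not. Take a maximal set $x_1,\dots,x_j$ of deep bad positions with mutual distances exceeding $2C_0k$. Then $1\le j\le N^{1-c}$. Lemma 13 gives $2^dj$ disjoint small cubes, and we choose a twin of each.

Call a twin *near* if it is within $4C_0k$ of some $x_i$, and *far* otherwise. A far twin is disjoint from all the $2^dj$ cubes. By maximality it lies within $O(k)$ of the boundary, so it has at most $N^{1-1/d+o(1)}$ possible locations.

Keep the cubes with far twins, and let $j_1$ be their number. Among the other cubes, at least half have a lexicographically earlier twin, or at least half have a later one. Keep the larger of these two classes, of size $j_2\ge(2^dj-j_1)/2$.

Order the pixels outside the $2^dj$ cubes first, and then the rest lexicographically or in reverse, as appropriate. Every pixel of a kept cube must equal an earlier pixel. By (F1), a specified configuration has probability $q^{-(k-1)^d(j_1+j_2)}=N^{-j_1-j_2+o(j)}$. For given $j,j_1,j_2$, the expected number of configurations is therefore at most
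$$N^{o(j)}\Big(\frac Nj\Big)^{j}N^{(1-1/d)j_1}\,j^{\,j_2}\,N^{-j_1-j_2}\le N^{o(j)}\Big(\frac Nj\Big)^{j-j_2-j_1/d}.$$
Since $j_2+j_1/d\ge2^dj/d\ge2j$, this is at most $N^{-cj/2}$. The sum over $j,j_1,j_2$ tends to zero. ∎

**Proof of Theorem 1, part 1.** Assume that all deep positions are good. They have a common shift $v$. Let $\Omega\subset V\cap(V-v)$ be a maximal box that contains all windows at deep positions and on which $P(\cdot)=P'(\cdot+v)$. If $\Omega=V-v$, then $v=0$ and $P=P'$.

Otherwise, extend $\Omega$ by one step across a face to a box $\Omega^+\subset V-v$. By maximality, some $z\in\Omega^+\setminus\Omega$ lies outside $V$ or has $P(z)\ne P'(z+v)$.

Consider any window $y+W\subset\Omega^+$ containing $z$. The position $y^*=\sigma^{-1}(y+v)$ differs from $y$. It is not deep, since a deep $y^*$ would have $\sigma(y^*)=y^*+v$. So each small cube in $(y+W)\cap\Omega$ has the same pattern in $P$ as a different small cube within $O(k)$ of the boundary.

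Let $i$ be the number of coordinates of $z$ that are at least $(C_0+2)k$ from both ends of $[0,n)$. Then $i\le d-1$, and for given $i$ there are at most $N^{i/d+o(1)}$ choices for $z$. In each of these $i$ coordinates, we can extend the window to either side of $z$. This gives $2^i$ disjoint small cubes within distance $k$ of $z$, each with a copy near the boundary.

By (F1), the probability that such a configuration exists with some copy meeting one of the $2^i$ cubes is at most $N^{i/d-1+o(1)}=o(1)$. The probability that one exists with no such intersection is at most
$$N^{i/d+o(1)}\big(N^{1-1/d}\cdot N^{-1}\big)^{2^i}=N^{(i-2^i)/d+o(1)}=o(1).$$
Hence $P=P'$ whp, and $P$ is reconstructible whp. ∎
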